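\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{upperrep}{Theorem \ref{thm:upper}}
\newtheorem*{lowerrep}{Theorem \ref{thm:lower}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\begin{document}

\title{Short Proofs of the Markov Convexity Estimates for Carnot Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gartland proved that graded nilpotent Lie groups of step $r$ are Markov $p$-convex for $p\ge 2r$, and that in the jet space groups this range is optimal. We give short proofs of both results. The first follows from a Clarkson inequality for the Hebisch--Sikora norm and needs no induction on the step. The second follows from one explicit random product and needs no graphs. It applies to a larger class of groups and removes the iterated logarithm from Gartland's quantitative bound.
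\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The Ribe program, which grew out of \cite{Ribe} and \cite{Bourgain}, seeks to describe local properties of Banach spaces using distances alone. For uniform convexity of power type $p$, the description is the following invariant of Lee, Naor, and Peres \cite{LNP}. Mendel and Naor \cite{MN} showed that a Banach space has it exactly when some equivalent norm is uniformly convex of power type $p$.

\begin{definition}[\cite{LNP,MN}]
For a Markov chain $(X_t)_{t\in\Z}$ and $s\in\Z$, let $(\tilde X_t(s))_{t\in\Z}$ be a copy of the chain that agrees with $X$ up to time $s$ and moves independently afterwards. Given $p>0$ and a metric space $(M,d)$, let $\Pi_p(M)$ be the least $\Pi\in[0,\infty]$ such that
\begin{equation}\label{eq:markov}
\sum_{k=0}^\infty\sum_{t\in\Z}\frac{\E\, d\big(f(X_t),f(\tilde X_t(t-2^k))\big)^p}{2^{kp}}
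\le \Pi^p\sum_{t\in\Z}\E\, d\big(f(X_{t-1}),f(X_t)\big)^p
\end{equation}
for every chain and every map $f$ from its state space to $M$. The space is \emph{Markov $p$-convex} if $\Pi_p(M)<\infty$.
\end{definition}

If $M$ embeds into $M'$ with biLipschitz distortion $L$, then $\Pi_p(M)\le L\,\Pi_p(M')$. Estimates for $\Pi_p$ therefore give lower bounds on distortion.

Li began the study of this invariant for nilpotent groups. He showed that every graded nilpotent Lie group is Markov $p$-convex for some $p$ \cite{LiCoarse}, and that for the Heisenberg group the threshold is $p=4$ \cite{LiMarkov}. Gartland \cite[Theorem 4.19]{Gar} then proved Markov $p$-convexity for all $p\ge2r$ in step $r$. He also showed \cite[Theorem 5.6]{Gar} that the ball of radius $R$ in a coarsely dense subset of the jet space group $J^{r-1}(\R)$ has $\Pi_p$ at least a constant multiple of
\begin{equation}\label{eq:old}
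\frac{(\ln R)^{\frac1p-\frac1{2r}}}{(\ln\ln R)^{\frac1p+\frac1{2r}}},
\end{equation}
so that $2r$ cannot be lowered in general.

\subsection{Summary of Results}
We reprove both of Gartland's theorems. The terminology is recalled in Section \ref{sec:prelim}; in particular, homogeneous metrics are always left invariant.

\begin{upperrep}
Let $G$ be a graded nilpotent Lie group of step $r$, and let $p\ge2r$. Then $G$ is Markov $p$-convex in every homogeneous metric. There is one such metric in which $\Pi_p(G)\le10$ for all $p\ge 2r$.
\end{upperrep}

Call $\Lambda\subseteq G$ \emph{$C$-dense} if each point of $G$ is at distance at most $C$ from some point of $\Lambda$, and write $B_\Lambda(R)=\{x\in\Lambda:d(0,x)\le R\}$. When the first layer $\g_1$ is nonzero, put
\[
\ell(G)=\max\{\ell\ge1:(\ad U)^{\ell-1}V\ne0\text{ for some }U,V\in\g_1\}.
\]
Always $\ell(G)\le r$, and equality holds for $J^{r-1}(\R)$.

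\begin{lowerrep}
Let $G$ be a graded nilpotent Lie group with $\g_1\neq0$ and a homogeneous metric $d$, let $\ell=\ell(G)$, and let $p>0$. There is $c=c(G,d,p)>0$ such that, for all $C>0$, all $C$-dense $\Lambda\subseteq G$, and all $R\ge3C$,
\[
\Pi_p(B_\Lambda(R))\ge c\,\big(\ln (R/C)\big)^{\frac1p-\frac1{2\ell}}.
\]
\end{lowerrep}

For $G=J^{r-1}(\R)$ and $C=1$, this is \eqref{eq:old} without its denominator, for all $R\ge3$. The statement in \cite{Gar} does not mention $C$, but its proof begins by rescaling to $C=1$. Some such normalization is necessary, because a coarsely dense set can miss a given ball entirely. For general $C\ge1$, we may replace $\ln(R/C)$ by $\ln R$ once $R\ge3C^2$, still with a constant independent of $\Lambda$. The remaining radii are covered by Lemma \ref{lem:two}, with a constant depending on $C$, whenever the ball has two points.

\begin{corollary}
If $G$ has step $r$ and $\ell(G)=r$, then $G$ is Markov $p$-convex if and only if $p\ge2r$. The hypothesis holds if $J^{r-1}(\R)$ is a graded subquotient of $G$, and it holds for all Carnot groups of step at most $3$.
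\end{corollary}

\begin{proof}
For the equivalence, use Theorem \ref{thm:upper}, and Theorem \ref{thm:lower} with $\Lambda=G$ and $R\to\infty$. A pair $U,V$ with $(\ad U)^{r-1}V\ne0$ in a graded subquotient lifts to such a pair in $\g_1$. For Carnot groups of step $1$ or $2$ the hypothesis is immediate. In step $3$ we argue as in \cite[Lemma 3.3]{Gar}. If $[U,[U,V]]$ vanished identically on $\g_1$, then $[U,[V,W]]$ would be alternating on $\g_1$. The Jacobi identity would give $3[U,[V,W]]=0$, and hence $\g_3=0$.
\end{proof}

This recovers \cite[Corollary 1.4]{Gar}, including the free Carnot groups and the groups $J^{r-1}(\R^k)$. It also covers the step $4$ example of \cite[Remark 3.4]{Gar}, which has $\ell=4$ although $J^3(\R)$ is not a graded subquotient of it.

\begin{corollary}
Let $\Gamma$ be a lattice in a Carnot group $G$, with a word metric, and let $G'$ be a graded nilpotent Lie group of step $r'<\ell=\ell(G)$, with a homogeneous metric. For $R\ge3$, every embedding of the ball of radius $R$ in $\Gamma$ into $G'$ has distortion at least $c(\ln R)^{\frac1{2r'}-\frac1{2\ell}}$, where $c>0$ does not depend on $R$.
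\end{corollary}

\begin{proof}
Lattices in $G$ are cocompact \cite[Chapter II]{Rag}, so $\Gamma$ is $C$-dense for some $C$. By the \v{S}varc--Milnor lemma and discreteness, the word metric is biLipschitz equivalent to the restricted Carnot--Carath\'eodory metric. Now compare the two theorems at $p=2r'$.
\end{proof}

This removes the iterated logarithm from \cite[Corollary 1.6]{Gar}. For uniformly convex Banach targets, and so for $r'=1$, stronger bounds are due to Ryoo \cite{Ryoo}.

Gartland conjectured that the threshold is $2r$ for every Carnot group of step $r$. Our theorems do not decide the range $2\ell(G)\le p<2r$, and the lower bound suggests a competing answer.

\begin{question}
Is every Carnot group $G$ Markov $2\ell(G)$-convex?
\end{question}

\section{Discussion of Proof Methods}
This section describes the arguments and their sources. The proofs do not depend on it.

\subsection{Discussion of Proof of Theorem \ref{thm:upper}}
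As in \cite{MN,LiCoarse,Gar}, we prove a convexity inequality for two consecutive increments and then telescope over dyadic scales. The telescoping is that of Mendel and Naor \cite[Proposition 2.1]{MN}. Most of the work in \cite{Gar} lies in the convexity inequality. There a quasi-norm is built one layer at a time, together with auxiliary functions that dominate the various kinds of Baker--Campbell--Hausdorff monomials.

We use instead the norm $N$ of Hebisch and Sikora \cite{HS}, whose unit ball is Euclidean, and prove
\[
N(ab)^p+\tfrac16N(a^{-1}b)^p\le2^{p-1}\big(N(a)^p+N(b)^p\big),\qquad p\ge2r.
\]
For vectors in $L^p$ with $p\ge2$, and with $1$ in place of $\frac16$, this is Clarkson's inequality \cite{Cl}. The proof is a Euclidean computation that treats all layers above the first as a single block. The step enters only through the bound $N(x)^{2r}\le|x|^2$ on the unit ball.

The idea of keeping the error term in Hebisch and Sikora's proof of the triangle inequality is due to Chousionis, Li, and Zimmerman \cite[Section 3.1]{CLZ}. They obtained an excess with exponent $2r$ for use in the traveling salesman problem, and Li \cite{LiBeta} developed their method further. Lemma \ref{lem:excess} is an estimate of the same kind. Its particular form makes the proof a few lines long, holds for all ratios $N(a)/N(b)$, and leads directly to the Clarkson inequality.

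\subsection{Discussion of Proof of Theorem \ref{thm:lower}}
The lower bounds in \cite{LiMarkov,Gar} come from recursive embeddings of diamond-like graphs. The branches must be made to meet again, and the different scales must be kept from interfering. But \eqref{eq:markov} allows any Markov chain, including one that remembers its whole past. So the branches need never meet, and independence takes care of the interference.

Our walk moves at speed $\sqrt m$ in the direction $U$. Its velocity in the direction $V$ is a sum of $m$ independent signs, one for each dyadic scale, as in a branching random walk. A typical step has length about $\sqrt m$. Changing one sign at scale $n$ changes the $\ell$-th layer by about $m^{(\ell-1)/2}n^\ell$, and adding up the $m$ scales gives the theorem. The square-summable perturbation of a horizontal line goes back to \cite{LiMarkov}. The comparison of the slope with a sum of independent signs appears in \cite[Section 2.2]{Gar} as the intuition behind the moment estimate there. Here we take it as the definition.

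\section{Preliminaries}\label{sec:prelim}

\subsection{Graded Nilpotent Lie Groups}
See \cite{BLU} for background. Let $\g=\g_1\oplus\dots\oplus\g_r$ be a finite dimensional real Lie algebra with $\g_r\ne0$ and $[\g_i,\g_j]\subseteq\g_{i+j}$, where $\g_i=0$ for $i>r$. Its simply connected group $G$ is a \emph{graded nilpotent Lie group of step $r$}, and is a \emph{Carnot group} if $\g_1$ generates $\g$. For example, the Lie algebra of $J^{r-1}(\R)$ has a basis $U\in\g_1$, $V_i\in\g_i$ ($1\le i\le r$), whose only nonzero brackets are $[U,V_i]=V_{i+1}$ for $i<r$.

We identify $G$ with $\g$ by the exponential map. Thus $xy$ is the group product, $\alpha x$ is a scalar multiple, the identity is $0$, and
\[
x^{-1}=-x,\qquad x^{-1}yx=e^{-\ad x}y.
\]
We use the Baker--Campbell--Hausdorff formula in the following form: $xy-x-y$ is a fixed finite linear combination of the expressions
\begin{equation}\label{eq:bch}
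[z_1,[z_2,\dots,[z_k,[x,y]]\dots]],\qquad k\ge0,\quad z_j\in\{x,y\}.
\end{equation}
Write $x_i$ for the $\g_i$-component of $x$. Brackets have no $\g_1$-component, so $(xy)_1=x_1+y_1$. Brackets of more than $r$ elements vanish. The \emph{dilations} $\delta_tx=\sum_it^ix_i$, $t>0$, are automorphisms of $G$. A metric $d$ is \emph{homogeneous} if it is left invariant and $d(\delta_tx,\delta_ty)=t\,d(x,y)$.

\subsection{Norms and Metrics}
Fix a Euclidean norm $|\cdot|$ on $\g$ for which the layers are orthogonal. After multiplying it by a large constant, we have $|[x,y]|\le\eta|x||y|$, with $\eta\in(0,1]$ as small as we wish. Suppose that $|u|,|v|\le1$ and $\alpha,\beta\in[-1,1]$. For $x=\alpha u$ and $y=\beta v$, each expression \eqref{eq:bch} has length at most
\[
|[x,y]|=|\alpha\beta|\,|[u,v-u]|\le\eta\,|\alpha\beta|\,|u-v|.
\]
We may therefore fix the Euclidean norm so that
\begin{equation}\label{eq:small}
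|(\alpha u)(\beta v)-\alpha u-\beta v|\le|\alpha\beta|\,|u-v|
\qquad(|u|,|v|,|\alpha|,|\beta|\le1).
\end{equation}

Following \cite{HS}, set $N(0)=0$, and for $x\ne0$ let $N(x)$ be the unique $t>0$ with $|\delta_{1/t}x|=1$. Then $N(x^{-1})=N(x)$, $N(\delta_tx)=tN(x)$, and $N(x)\ge|x_i|^{1/i}$ for each $i$. Moreover, $N(x)\le1$ if and only if $|x|\le1$. For $t\le1$ the map $\delta_t$ multiplies Euclidean lengths by at least $t^r$, so
\begin{equation}\label{eq:compare}
N(x)^p\le N(x)^{2r}\le|x|^2\qquad(N(x)\le1,\ p\ge2r).
\end{equation}

We include the proof of a standard fact.

\begin{lemma}\label{lem:equiv}
If $d$ is a homogeneous metric, then $d(0,x)/N(x)$ is bounded above and away from zero for $x\ne0$.
\end{lemma}

\begin{proof}
Take a basis $e_1,\dots,e_n$ of $\g$ with each vector in a single layer. If $e_j\in\g_i$, then $d(0,te_j)=|t|^{1/i}d(0,e_j)$. By the inverse function theorem, each $x$ near $0$ is a product $(t_1e_1)\cdots(t_ne_n)$ with $t_j\to0$ as $x\to0$. The triangle inequality now shows that $d(0,\cdot)$ is continuous at $0$, and hence everywhere. The ratio is dilation invariant, and it is positive and continuous on the compact set $\{N=1\}=\{|x|=1\}$.
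\end{proof}

\subsection{Probabilistic Inequalities}
We need Khintchine's inequality in its simplest case: for each $p>0$ there is $K_p<\infty$ such that independent uniform signs satisfy
\begin{equation}\label{eq:khin}
\E|\eps_1+\dots+\eps_m|^p\le K_p\,m^{p/2}\qquad(m\ge1).
\end{equation}

\begin{lemma}\label{lem:two}
If $M$ contains distinct points $x,y$, then $\Pi_p(M)\ge1$ for all $p>0$.
\end{lemma}

\begin{proof}
Let the chain wait at $x$ until time $0$, move to $y$ at time $1$ with probability $\frac12$, and never move after that. The sum on the right of \eqref{eq:markov} is $\frac12d(x,y)^p$, and so is the term $k=0$, $t=1$ on the left.
\end{proof}

\section{Upper Bound on Markov Convexity}

\subsection{A Clarkson Inequality}

\begin{lemma}\label{lem:excess}
Suppose that $\alpha=N(a)$ and $\beta=N(b)$ are positive and $\alpha+\beta=1$. Define $u,v$ by $a=\alpha u$ and $b=\beta v$ (scalar multiples, not dilations). Then $|u|,|v|\le1$ and
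\[
|ab|^2\le1-\tfrac12\alpha\beta|u-v|^2.
\]
\end{lemma}

\begin{proof}
Write $x'=x-x_1$, and put $\sigma=|u'|/\alpha$ and $\tau=|v'|/\beta$. The equation $|\delta_{1/\alpha}a|=1$ says that $\sum_i\alpha^{2-2i}|u_i|^2=1$, and similarly for $b$. Hence
\[
|u_1|^2+\sigma^2\le1,\qquad|v_1|^2+\tau^2\le1,
\]
and in particular $|u|,|v|\le1$. In the first layer,
\begin{align*}
|(ab)_1|^2&=\alpha|u_1|^2+\beta|v_1|^2-\alpha\beta|u_1-v_1|^2\\
&\le1-\alpha\sigma^2-\beta\tau^2-\alpha\beta|u_1-v_1|^2.
\end{align*}
In the remaining layers, \eqref{eq:small} gives
\[
|(ab)'|\le\alpha^2\sigma+\beta^2\tau+2\alpha\beta\cdot\tfrac12|u-v|.
\]
The weights $\alpha^2,\beta^2,2\alpha\beta$ sum to $1$, so by convexity of the square,
\[
|(ab)'|^2\le\alpha^2\sigma^2+\beta^2\tau^2+\tfrac12\alpha\beta|u-v|^2.
\]
Add the two estimates and use $\alpha-\alpha^2=\beta-\beta^2=\alpha\beta$:
\[
|ab|^2\le1-\alpha\beta\big(|u_1-v_1|^2+\sigma^2+\tau^2\big)+\tfrac12\alpha\beta|u-v|^2.
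\]
The quantity in parentheses is at least $|u-v|^2$, because $|u'-v'|^2\le(\alpha\sigma+\beta\tau)^2\le\sigma^2+\tau^2$.
\end{proof}

In particular $N(ab)\le1$ in the situation of the lemma. By dilation, $N(ab)\le N(a)+N(b)$ for all $a,b$. So $d_N(x,y)=N(x^{-1}y)$ is a homogeneous metric, which is the theorem of Hebisch and Sikora.

\begin{lemma}\label{lem:clarkson}
For all $p\ge2r$ and $a,b\in G$,
\[
N(ab)^p+\tfrac16N(a^{-1}b)^p\le2^{p-1}\big(N(a)^p+N(b)^p\big).
\]
\end{lemma}

\begin{proof}
This is clear if $a=0$ or $b=0$. Otherwise dilate so that $N(a)+N(b)=1$, and use the notation of Lemma \ref{lem:excess}. Since
\[
a-b=(\alpha-\beta)(\alpha u+\beta v)+2\alpha\beta(u-v),
\]
inequality \eqref{eq:small}, applied with $-\alpha$ in place of $\alpha$, gives
\[
|a^{-1}b|\le|a-b|+\alpha\beta|u-v|\le|\alpha-\beta|+3\alpha\beta|u-v|.
\]
By Cauchy--Schwarz and $1+18\alpha\beta\le6$,
\[
|a^{-1}b|^2\le6\Big((\alpha-\beta)^2+\tfrac12\alpha\beta|u-v|^2\Big).
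\]
Both $N(ab)$ and $N(a^{-1}b)$ are at most $1$ by the triangle inequality. So \eqref{eq:compare} and Lemma \ref{lem:excess} yield
\[
N(ab)^p+\tfrac16N(a^{-1}b)^p\le|ab|^2+\tfrac16|a^{-1}b|^2\le1+(\alpha-\beta)^2=\frac{(2\alpha)^2+(2\beta)^2}2.
\]
The last quantity is at least $1$, so it is at most its own $(p/2)$-th power. By convexity, that power is at most $\frac12\big((2\alpha)^p+(2\beta)^p\big)$.
\end{proof}

\subsection{Summation over Scales}

\begin{theorem}\label{thm:upper}
Let $G$ be a graded nilpotent Lie group of step $r$, and let $p\ge2r$. Then $G$ is Markov $p$-convex in every homogeneous metric. There is one such metric in which $\Pi_p(G)\le10$ for all $p\ge 2r$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:equiv}, it suffices to treat $d_N$. Given a chain and a map $f$, write $Z_t=f(X_t)$ and $\tilde Z_t(s)=f(\tilde X_t(s))$, and set
\[
S_k=2^{-kp}\sum_{t\in\Z}\E\,d_N(Z_{t-2^k},Z_t)^p.
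\]
The sum on the right of \eqref{eq:markov} is $S_0$, which we may assume is finite. By the triangle inequality, every $S_k$ is then finite.

Fix $t$ and $n=2^k$, and consider the increments
\[
a=Z_{t-2n}^{-1}Z_{t-n},\qquad b=Z_{t-n}^{-1}Z_t,\qquad\tilde b=Z_{t-n}^{-1}\tilde Z_t(t-n).
\]
The pairs $(a,b)$ and $(a,\tilde b)$ have the same law, and
\[
d_N(Z_t,\tilde Z_t(t-n))=d_N(b,\tilde b)\le N(a^{-1}b)+N(a^{-1}\tilde b).
\]
Therefore, by Lemma \ref{lem:clarkson},
\[
\E\,d_N(Z_t,\tilde Z_t(t-n))^p\le2^p\,\E N(a^{-1}b)^p
\le6\cdot2^p\,\E\Big[2^{p-1}\big(N(a)^p+N(b)^p\big)-N(ab)^p\Big].
\]
Sum over $t$ and divide by $2^{kp}$. Since $ab=Z_{t-2n}^{-1}Z_t$, the right side becomes $6\cdot4^p(S_k-S_{k+1})$. Summing over $k$ bounds the left side of \eqref{eq:markov} by $6\cdot4^pS_0\le10^pS_0$.
\end{proof}

\section{Lower Bound on Markov Convexity}
Fix $p>0$ and a homogeneous metric $d$. Put $\ell=\ell(G)$, and choose $U,V\in\g_1$ with $(\ad U)^{\ell-1}V\ne0$. The constants implicit in $\lesssim$ and $\gtrsim$ depend only on these data.

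\subsection{A Random Product}
Let $m\ge3$ and $T=2^m$. By a \emph{dyadic interval} we mean a subset of $\{1,\dots,T\}$ of the form $\{j2^k+1,\dots,(j+1)2^k\}$ with integers $j\ge0$ and $0\le k<m$. Give each dyadic interval $I$ an independent uniform sign $\eps_I$, and let $\lambda$ be uniform on $\{0,1,\dots,r\}$ and independent of the signs. For $1\le t\le T$ define
\[
\xi_t=\sum_{I\ni t}\eps_I,\qquad Z_t=Z_{t-1}\,(\sqrt m\,U)\,(\lambda\xi_tV),
\]
where $Z_t=0$ for $t\le0$. Set $Z_t=Z_T$ for $t>T$. Each $\xi_t$ is a sum of exactly $m$ independent signs.

The process
\[
X_t=\big(t,\lambda,(\eps_I)_{\min I\le t}\big),\qquad t\in\Z,
\]
is a Markov chain, and $Z_t$ is a function of $X_t$. The forked chain $\tilde X(s)$ keeps $\lambda$ and the signs with $\min I\le s$, and resamples all other signs. Write $\tilde Z_t(s)$ for the corresponding product.

\begin{lemma}\label{lem:walk}
The following hold.
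\begin{enumerate}
\item $d(0,Z_t)\lesssim m2^m$ for all $t$.
\item $\E\,d(Z_{t-1},Z_t)^p\lesssim m^{p/2}$ for all $t$.
\item If $2\le k<m$ and $2^k\le t\le T$, then with probability at least $\frac1{2(r+1)}$,
\[
d(Z_t,\tilde Z_t(t-2^k))\gtrsim2^k\,m^{\frac12-\frac1{2\ell}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $U,V\in\g_1$, we have $d(Z_{t-1},Z_t)\lesssim\sqrt m+|\xi_t|$ for $1\le t\le T$. Thus (1) follows from $|\xi_t|\le m$, and (2) follows from \eqref{eq:khin}.

For (3), put $n=2^k$, and let tildes refer to the fork at time $t-n$. Moving all the factors $\sqrt m\,U$ to the left gives
\[
Z_t=(t\sqrt m\,U)(\lambda\xi_1W_1)\cdots(\lambda\xi_tW_t),\qquad W_i=e^{-(t-i)\sqrt m\,\ad U}V,
\]
and likewise for $\tilde Z_t$. The first factor cancels in $\tilde Z_t^{-1}Z_t$. So, for fixed signs, the Baker--Campbell--Hausdorff formula shows that $\tilde Z_t^{-1}Z_t$ is a polynomial in $\lambda$ of degree at most $r$, with linear coefficient $\sum_{i=1}^t(\xi_i-\tilde\xi_i)W_i$. The $\g_\ell$-component of this coefficient is
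\[
\frac{(-\sqrt m)^{\ell-1}}{(\ell-1)!}\,L\,(\ad U)^{\ell-1}V,
\qquad\text{where}\quad L=\sum_{i=1}^t(t-i)^{\ell-1}(\xi_i-\tilde\xi_i)
\]
and $0^0=1$. By Lagrange interpolation, the linear coefficient of a polynomial of degree at most $r$ is a fixed linear combination of its values at $0,1,\dots,r$. Hence, for each choice of signs, at least one of the $r+1$ values of $\lambda$ satisfies
\begin{equation}\label{eq:sep}
d(Z_t,\tilde Z_t)^\ell\gtrsim|(\tilde Z_t^{-1}Z_t)_\ell|\gtrsim m^{(\ell-1)/2}|L|.
\end{equation}
The first inequality here comes from Lemma \ref{lem:equiv} and $N(x)^\ell\ge|x_\ell|$.

The $n/2$ integers in $(t-n,t-n/2]$ contain a dyadic interval $I$ of length $n/4$. It begins after the fork, so $\eps_I$ is independent of all other signs of both chains. Its coefficient in $L$ is
\[
\sum_{i\in I}(t-i)^{\ell-1}\ge\frac n4\Big(\frac n2\Big)^{\ell-1}=2^{-\ell-1}n^\ell.
\]
Whatever the other signs are, at least one of the two values of $\eps_I$ therefore gives $|L|\ge2^{-\ell-1}n^\ell$. This event has probability at least $\frac12$. Since $\lambda$ is independent of the signs, (3) follows from \eqref{eq:sep}.
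\end{proof}

\subsection{Passing to Coarsely Dense Sets}

\begin{theorem}\label{thm:lower}
Let $G$ be a graded nilpotent Lie group with $\g_1\neq0$ and a homogeneous metric $d$, let $\ell=\ell(G)$, and let $p>0$. There is $c=c(G,d,p)>0$ such that, for all $C>0$, all $C$-dense $\Lambda\subseteq G$, and all $R\ge3C$,
\[
\Pi_p(B_\Lambda(R))\ge c\,\big(\ln (R/C)\big)^{\frac1p-\frac1{2\ell}}.
\]
\end{theorem}

\begin{proof}
Rescaling a metric does not change $\Pi_p$, so after applying $\delta_{1/C}$ we may assume that $C=1$. Choose $\pi:G\to\Lambda$ with $d(x,\pi(x))\le1$ for all $x$.

Take $y\in\g_1$ with $d(0,y)=2$. Then $d(-y,y)=4$, so $\pi(y)$ and $\pi(-y)$ are distinct points of $B_\Lambda(3)$. By Lemma \ref{lem:two}, it suffices to treat $R$ larger than a constant depending only on $G,d,p$.

Put $m=\lfloor\frac12\log_2R\rfloor$ and $f(X_t)=\pi(Z_t)$. For large $R$, Lemma \ref{lem:walk}(1) shows that $f$ takes values in $B_\Lambda(R)$. The map $\pi$ changes distances by at most $2$, and the walk moves only at the times $1,\dots,T$. So by Lemma \ref{lem:walk}(2), the sum on the right of \eqref{eq:markov} is $\lesssim Tm^{p/2}$.

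There is $k_0\ge2$, independent of $m$, such that the lower bound in Lemma \ref{lem:walk}(3) is at least $4$ whenever $k\ge k_0$. At least half of that distance then survives the application of $\pi$. Thus each pair $(k,t)$ with $k_0\le k<m$ and $T/2\le t\le T$ contributes $\gtrsim m^{\frac p2-\frac p{2\ell}}$ to the left side of \eqref{eq:markov}. For $m\ge2k_0$ there are at least $mT/4$ such pairs. We conclude that
\[
\Pi_p(B_\Lambda(R))^p\gtrsim\frac{mT\,m^{\frac p2-\frac p{2\ell}}}{Tm^{p/2}}=m^{1-\frac p{2\ell}}.
\]
Since $m$ is comparable to $\ln R$, the theorem follows.
\end{proof}

\end{document}
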